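# The Fate of an Escape Mutant in a Stochastic Predator-Prey Model, Uniformly in the Speed and Size of the Immune Response

Claude

*Autonomous unpublished manuscript*

**Abstract.** An HIV variant that escapes recognition by CD8 cells may replace the wild type, be displaced by it, or coexist with it. Leviyang studied these outcomes in a diffusion approximation of a birth-death process with two prey and one predator. That work takes the predator to be noiseless and computes critical probabilities for one fitness value and one scaling of the predator's speed. We give an explicit formula for the outcome probabilities of both the birth-death process and the diffusion. It holds uniformly in the predator's speed $\epsilon\in(0,1]$, locally uniformly in the mutant's fitness, and with predator noise included. If $V$ and $P$ are the prey and predator population scales, then predator noise can be neglected exactly when $P\gg(\log V)^2$. We also obtain the ancestral partition of a sample in closed form.

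## 1. Introduction

CD8 cells recognize an infected cell through a short viral peptide displayed on its surface. A mutation can prevent this recognition, usually at some cost to replication. The mutant spreads while the CD8 response is strong. The response then decays for lack of stimulation, which returns the advantage to the wild type. Since CD8 numbers change slowly, each viral type in turn passes through a deep bottleneck, where it may be lost.

Leviyang [8] modeled this interaction by a birth-death process and analyzed an approximating stochastic differential equation (SDE), with the CD8 noise removed. The main theorem there, Theorem 2, concerns a special fitness $\hat f$ at which the two bottlenecks are equally deep. It gives the outcome probabilities along a three-term scaling of the CD8 speed. The paper remarks that other fitness values can be treated similarly, and it conjectures that its results carry over to the birth-death process. The later paper [9] treats a different model with several epitopes.

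Survival through a single trough has been studied in epidemic models by van Herwaarden [6], Meerson and Sasorov [10], and Parsons, Bolker, Dushoff and Earn [11]. Limit theorems for competing populations on a logarithmic scale appear in [2, 3]. Here the logarithmic scale is too coarse. We need the depths of two successive troughs up to a factor $1+o(1)$, and the second depth depends on the random passage through the first.

We prove one formula that covers the birth-death process and the SDE, every fitness value, and every speed $\epsilon\le1$. The CD8 population is stochastic, and its size need not be comparable to the number of infected cells. In the setting of [8], the formula has the form found there, but several constants need correction (Section 4).

The division into stages and the description of a bottleneck by a Feller diffusion come from [8]. We also use Kendall's formula for time-dependent birth-death processes [7], the branching comparison for an invading mutant as in [1], and Volterra's Lyapunov function [5]. We make that function strict by adding a cross term, a device familiar from hypocoercivity [13].

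## 2. The Model

Let $X,Y,Z$ count wild type infected cells, mutant infected cells and CD8 cells. Put
$$x=X/V,\qquad y=Y/V,\qquad p=Z/P,\qquad s=x+y,\qquad u=(x,y,p).$$
The variables $x,y$ are called $v,v^*$ in [8]. Their growth rates are
$$g=1-p-s,\qquad g^*=f-s .$$
The constants $\alpha>0$, $h\ge0$, $k\ge1$, $k^*\ge f$ are fixed, and $b=(k+1)/2$, $b^*=(k^*+f)/2$. In rescaled time, the birth-death process of [8] has the following rates.

| type | birth rate per cell | death rate per cell |
|---|---|---|
| wild | $b$ | $b-g$ |
| mutant | $b^*$ | $b^*-g^*$ |
| CD8 | $\epsilon(h/2+x)$ | $\epsilon(h/2+\alpha p)$ |

Set
$$p_0=\frac1{1+\alpha},\quad x_0=1-p_0,\quad c=1-f,\quad g_0=p_0-c,\quad x_c=\alpha c,\quad y_c=f-x_c .$$
As in [8] we assume $x_0<f<1$, so that $g_0,y_c>0$. The process starts from $X=\lfloor Vx_0\rfloor$, $Y=1$, $Z=\lfloor Pp_0\rfloor$. The relevant equilibria are
$$u_W=(x_0,0,p_0),\qquad u_M=(0,f,0),\qquad u_C=(x_c,y_c,c).$$

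### 2.1 The Approximating SDE

The birth-death process satisfies
$$dx=xg\,dt+dm^x,\qquad dy=yg^*dt+dm^y,\qquad dp=\epsilon p(x-\alpha p)\,dt+dm, \tag{2.1}$$
where $m^x,m^y,m$ are orthogonal local martingales. Their predictable brackets grow at rates
$$x(2b-g)/V,\qquad y(2b^*-g^*)/V,\qquad \epsilon p(h+x+\alpha p)/P. \tag{2.2}$$
By *the SDE* we mean (2.1)–(2.2) with continuous martingales, started from $(x_0,1/V,p_0)$, with each coordinate absorbed at zero. For the SDE we allow $P=\infty$, which is the system analyzed in [8].

### 2.2 Decomposition of Oscillations

Suppose $\epsilon$ is small. During an initial stage the mutant grows from one cell. It displaces the wild type in Stage I. In Stage II the wild type is rare and $p$ falls through $c$. The wild type returns in Stage III. In Stage IV the mutant is rare and $p$ rises through $c$.

To leading order, $\dot p=\epsilon F_\chi(p)$, where
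$$F_\chi(p)=p\big(\chi-(\chi+\alpha)p\big).$$
Here $\chi=1$ when the wild type dominates and $\chi=0$ when the mutant does. Since $g-g^*=c-p$, the depths of the bottlenecks are measured by
$$\Phi(p)=\int_c^p\frac{v-c}{\alpha v^2}\,dv\quad(p>0),\qquad \Psi(p)=\int_c^p\frac{v-c}{F_1(v)}\,dv\quad(0<p<p_0).$$
Let $p_1<c$ solve $\Phi(p_1)=\Phi(p_0)$, and set $\phi=\Phi(p_0)$ and $\psi=\Psi(p_1)$. These are $\phi_{\lim}$ and $\psi_{\lim}$ in [8].

## 3. Results

All limits are taken along an arbitrary sequence of parameters with
$$V\to\infty,\qquad P\to\infty,\qquad 0<\epsilon\le1,\qquad f\text{ in a compact subset of }(x_0,1). \tag{3.1}$$
We observe the system at a time $t_f$ such that, for some fixed $a\in(0,1)$,
$$t_f/\log V\to\infty,\qquad \log t_f=o(V^a),\qquad \log(1+\epsilon t_f)=o(P). \tag{3.2}$$
Some upper limit on $t_f$ is needed because the populations eventually die out. If $\epsilon=O(1/\log V)$, such times exist however slowly $P$ grows.

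We say that the mutant *invades* if $Y$ reaches $\log V$. By Lemma 7.4, any threshold that diverges and is $o(V)$ would serve equally well. The four outcomes are:

- *failed mutant*: there is no invasion, and $Y(t_f)=0<X(t_f)$;
- *lost mutant*: there is invasion, and $Y(t_f)=0<X(t_f)$;
- *lost wild type*: $X(t_f)=0<Y(t_f)$;
- *coexistence*: $X(t_f)>0$ and $Y(t_f)>0$.

Put
$$p_{\rm failed}=1-\frac{g_0}{b^*}\quad\text{(birth-death process)},\qquad p_{\rm failed}=\exp\Big[-\frac{2g_0}{k^*+x_0}\Big]\quad\text{(SDE)} .$$
To describe the two bottlenecks, define
$$\gamma=\frac{\alpha p_1}{1-(1+\alpha)p_1},\qquad J=\int_{p_1}^c\frac{(c-p)\,dp}{(1-p)(1-(1+\alpha)p)},$$
$$\lambda_1=\frac{x_0}{b}\sqrt{\frac{cx_c}{2\pi}}\;V\sqrt\epsilon\,e^{-\phi/\epsilon},\qquad 
\lambda_2=\frac{f^2e^J}{b^*(1-p_1)}\Big(\frac{x_0}{1-p_1}\Big)^{\gamma}\sqrt{\frac{cy_c}{2\pi}}\;V\sqrt\epsilon\,e^{-\psi/\epsilon}.$$
Predator noise enters through two variances, which vanish when $P=\infty$:
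$$\sigma_1^2=\frac1{\epsilon^2P}\bigg[\Phi'(p_0)^2p_0\Big(\frac h2+x_0\Big)\big(1-V^{-2\epsilon/g_0}\big)+\int_c^{p_0}\Phi'(p)^2\,\frac{h+\alpha p}{\alpha p}\,dp\bigg],$$
$$\sigma_2^2=\frac1{\epsilon^2P}\int_{p_1}^c\bigg[\gamma^2\Phi'(p)^2\,\frac{h+\alpha p}{\alpha p}+\Psi'(p)^2\,\frac{h+1-p+\alpha p}{1-(1+\alpha)p}\bigg]dp .$$
Let $\mathcal N_1,\mathcal N_2$ be standard normal variables and $E_1,E_2,\dots$ standard exponential variables, all independent. Given these, let $N$ be Poisson with mean $\Lambda_1$, and set
$$\Lambda_1=\lambda_1e^{\sigma_1\mathcal N_1},\qquad S=E_1+\dots+E_N,\qquad \Lambda_2=\lambda_2\,(S/\lambda_1)^\gamma\,e^{\sigma_2\mathcal N_2}. \tag{3.3}$$
One may think of $N$ as the number of wild type families that survive Stage II, and of the $E_i$ as their relative sizes.

**Theorem 1.** *Assume (3.1) and (3.2). For both the birth-death process and the SDE,*
$$\begin{aligned}
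\mathbf P(\text{failed mutant})&=p_{\rm failed}+o(1),\\
\mathbf P(\text{lost wild type})&=(1-p_{\rm failed})\,\mathbf E[e^{-\Lambda_1}]+o(1),\\
\mathbf P(\text{lost mutant})&=(1-p_{\rm failed})\,\mathbf E[e^{-\Lambda_2};\,N\ge1]+o(1),\\
\mathbf P(\text{coexistence})&=(1-p_{\rm failed})\,\mathbf E[1-e^{-\Lambda_2}]+o(1).
\end{aligned}$$
*Suppose in addition that*
$$\epsilon P\to\infty,\qquad \epsilon t_f/\log(2/\epsilon)\to\infty . \tag{3.4}$$
*Then on these four events, $u(t_f)$ is within $o(1)$ in probability of $u_W,u_M,u_W,u_C$ respectively.*

The setting of [8], where $P=\infty$, $\epsilon\asymp1/\log V$ and $t_f\asymp\epsilon^{-2}$, satisfies all these conditions.

For fixed $f$ and $\epsilon\log V\to\beta$, the theorem gives the following picture after invasion. The wild type is lost if $\beta<\phi$, the mutant is lost if $\phi<\beta<\psi$, and the types coexist if $\beta>\max(\phi,\psi)$. The next result describes the boundaries between these regions.

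**Theorem 2.**

*(a) There is exactly one $\hat f\in(x_0,1)$ at which $\phi=\psi$. We have $\psi>\phi$ for $f<\hat f$, and $\psi<\phi$ for $f>\hat f$.*

*(b) If $P/(\log V)^2\to\infty$, Theorem 1 remains true with $\sigma_1,\sigma_2$ replaced by zero. If $P=O((\log V)^2)$, then for each $f$ there is a choice of $\epsilon\asymp1/\log V$ for which this replacement makes it false.*

*(c) Under (3.1) and (3.2), if $\epsilon^2P\to0$, then*
$$\mathbf P(\text{lost wild type})=(1-p_{\rm failed})\,\mathbf P(\sigma_1\mathcal N_1<-\log\lambda_1)+o(1).$$

We turn to genetics. All mutants share one ancestor, so only the wild type is of interest. In the birth-death process, sample a fixed number $n$ of wild type cells at time $t_f$. Let $\Pi$ partition the sample according to ancestors at time zero. For a partition $\mathcal P$ of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_j$, put $q_0(\mathcal P)=0$ and
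$$q_N(\mathcal P)=\frac{N(N-1)\cdots(N-j+1)}{N(N+1)\cdots(N+n-1)}\prod_{i=1}^jn_i!\qquad(N\ge1).$$
This is the classical sampling formula for uniform Dirichlet weights [12].

**Theorem 3.** *Assume (3.1), (3.2) and $t_f\le\sqrt V$. Then*
$$\begin{aligned}
\mathbf P(\text{lost mutant},\ \Pi=\mathcal P)&=(1-p_{\rm failed})\,\mathbf E[e^{-\Lambda_2}q_N(\mathcal P)]+o(1),\\
\mathbf P(\text{coexistence},\ \Pi=\mathcal P)&=(1-p_{\rm failed})\,\mathbf E[(1-e^{-\Lambda_2})q_N(\mathcal P)]+o(1).
\end{aligned}$$

## 4. Discussion

Theorem 2 of [8] concerns the SDE with $P=\infty$, $f=\hat f$, and a scaling under which $V\sqrt\epsilon\,e^{-\phi/\epsilon}\to1/\kappa$. In that case $S/\lambda_1$ has the law at time $2/\lambda_1$ of the Feller diffusion $dw=\sqrt w\,dB$, $w(0)=1$. Theorem 1 therefore takes the form given in [8], with $T_{\rm wild}=2/\lambda_1$, $\eta_{IV}=S/\lambda_1$ and $T_{\rm mutant}=2/\Lambda_2$. Our constants differ from those in the 2009 arXiv version of [8] in three places.

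1. The failure probability is $\exp[-2g_0/(k^*+x_0)]$ rather than $\exp[-4g_0/(k^*+1)]$.
2. The factor $\alpha/(1+\alpha)$ in $T_{\rm wild}$ must be inverted.
3. The exponent of $\eta_{IV}$ in $T_{\rm mutant}$ is $-\gamma$, which is $-1/H$ in the notation of [8], rather than $\alpha/H$. The prefactor also changes.

The sign in the third item has a simple explanation. A larger surviving wild type population returns sooner. The CD8 response has then decayed less, so the mutant's bottleneck is milder.

Theorem 1 shows that the diffusion approximation changes only $p_{\rm failed}$. Conditionally on invasion, the two models have the same limiting outcome probabilities. In this sense the conjecture of [8] holds.

Predator noise matters because a fluctuation of size $P^{-1/2}$ in $p$ acts on the prey for a time of order $1/\epsilon$. It multiplies the bottleneck size by a lognormal factor. Measured in $\epsilon\log V$, the transitions between outcomes have width of order $1/\log V+P^{-1/2}$.

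Our errors are additive, so we do not obtain relative asymptotics for outcomes of vanishing probability. We also do not treat $f\to1$.

## 5. Proofs of Theorems

This section assembles the lemmas of Sections 6 and 7. The letter $C$ denotes a positive constant that may change between lines, and *whp* means with probability tending to one. The symbols $O_{\mathbf P},o_{\mathbf P}$ denote bounds in probability, and $(\mathcal F_t)$ is the natural filtration. Put
$$\omega=1+\frac1{\epsilon\sqrt P},\qquad K=\min(P,V^a).$$

It suffices to prove each statement along a further subsequence of any given subsequence. We may therefore assume that $f$, $\epsilon$, $\omega$, $\omega^{-1}\log\lambda_i$ and $\epsilon\log V$ have limits, possibly infinite. Let $\beta=\lim\epsilon\log V$. We use the limiting value of $f$ in the path (6.1) and when comparing $\beta$ with $\phi$ or $\psi$. In all expansions we use the actual value.

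**Proof of Theorem 1.**

*Initial stage.* By Lemmas 7.3 and 7.4, the mutant fails with probability $p_{\rm failed}+o(1)$, and then $u(t_f)\to u_W$. Otherwise it whp invades at a time $t_0=O(\log\log V)$. We condition on this.

*Loss of the wild type.* Suppose that $X=0$ and $y=f+o_{\mathbf P}(1)$ at a time $O(\log V)$. Lemma 7.1, applied to $(y-f)^2$, shows that $y=f+o_{\mathbf P}(1)$ until $t_f$. Also
$$\frac d{dt}\mathbf Ep=-\epsilon\alpha\,\mathbf Ep^2\le-\epsilon\alpha(\mathbf Ep)^2 .$$
So the outcome is a lost wild type, and $u(t_f)-u_M\to0$ under (3.4).

*The case $\beta=\infty$.* Here $\log\lambda_i\sim\log V$ and $\sigma_i=o(\log V)$. Hence $\Lambda_1\to\infty$, $S/\Lambda_1\to1$ and $\Lambda_2\to\infty$, and we must prove coexistence.

Fix a small $\eta>0$. By Lemmas 7.3 and 7.4, with probability $1-O(\sqrt\eta)-o(1)$, the density $y$ reaches $\eta$ in time $O(\log V)$ while $(x,p)$ is within $C\sqrt\eta$ of $(x_0,p_0)$. At that time the function $U$ of (6.2) is at most $I_c(p_0+C\sqrt\eta)+C_\eta\epsilon$. This is bounded, and it stays below $I_c(1)$ by a fixed amount if $\epsilon\to0$. Apply Lemma 7.10 and let $\eta\to0$.

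*The case $\beta=0$.* Here $\log\lambda_1\sim-\phi/\epsilon$ and $\sigma_1=o(1/\epsilon)$, so $\Lambda_1\to0$. We use the notation of Section 7.3. By (2.1) and Lemma 7.5, $p\to p_0$ uniformly on $[0,T\log V]$ for each fixed $T$. On this interval, whp,
$$e^{\hat z(t)}\le \frac{CV}{\log V}\,e^{-g_0(t-t_0)/2}\qquad(t\ge t_0).$$
Lemma 7.5 gives $M^*\to1$, and hence $X=O_{\mathbf P}(Ve^{\hat z})$. This tends to zero at time $5g_0^{-1}\log V$. By the remark after Lemma 7.2, whp $X=0$ one time unit later. At that time $y=f+o_{\mathbf P}(1)$ by Lemma 7.5.

From now on, $0<\beta<\infty$. In particular $\omega=o(1/\epsilon)$.

*Stages I and II.* Lemma 7.9 describes the first bottleneck in terms of a variable $L_{II}$ that is known on entering it. Lemma 7.8 gives
$$L_{II}=M(t_{II}^-)\,\lambda_1\exp[\Gamma_1+o_{\mathbf P}(\omega)],$$
where $\Gamma_1/\omega$ has the same limit law as $\sigma_1\mathcal N_1/\omega$.

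If $\beta<\phi$, then $\log\lambda_1\le-1/(C\epsilon)$, while $M=O_{\mathbf P}(1)$. Both $\omega^{-1}\log L_{II}$ and $\omega^{-1}\log\Lambda_1$ tend to $-\infty$, and the wild type is lost whp, as claimed.

If $\beta\ge\phi$, then $M(t_{II}^-)\to1$ by Lemma 7.6. Let $W_{II}$ be the factor by which $M$ changes across the bottleneck.

- Suppose $\omega$ is bounded. Then $(\Gamma_1,L_{II})$ has the same limit law as $(\sigma_1\mathcal N_1,\Lambda_1)$. Given $\Lambda_1$, the variable $S/\Lambda_1$ has Laplace transform $\exp[-\vartheta\Lambda_1/(\vartheta+\Lambda_1)]$ and an atom $e^{-\Lambda_1}$ at zero. These are the expressions in Lemma 7.9(a).
- Suppose $\omega\to\infty$. Then $\omega^{-1}\log L_{II}$ and $\omega^{-1}\log\Lambda_1$ have the same limit law, and it has no atom at zero. By Lemma 7.9(b), its sign decides whether $W_{II}=0$ or $W_{II}\to1$. The same holds for $S/\Lambda_1$.

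In both cases,
$$\big(\Gamma_1/\omega,\ W_{II},\ \mathbf 1_{W_{II}=0}\big)\quad\text{and}\quad\big(\sigma_1\mathcal N_1/\omega,\ S/\Lambda_1,\ \mathbf 1_{N=0}\big)\quad\text{have the same limit law.} \tag{5.1}$$
Moreover, $\limsup\mathbf P(0<W_{II}<\eta)\to0$ as $\eta\to0$. On survival we may therefore work on $\{W_{II}\ge\eta\}$.

*Stages III and IV.* Lemma 7.8 gives
$$L_{IV}=M^*(t_{IV}^-)\,\lambda_2\,(W_{II}e^{\Gamma_1})^\gamma\exp[\Gamma_2+o_{\mathbf P}(\omega)].$$
Conditionally on the history through the first bottleneck, $\Gamma_2/\omega$ has the limit law of $\sigma_2\mathcal N_2/\omega$.

If $\beta<\psi$, the mutant is lost whp and $\Lambda_2\to0$, by the argument used for $\beta<\phi$. Otherwise $M^*(t_{IV}^-)\to1$. Now use (5.1) and the identity $(S/\Lambda_1)e^{\sigma_1\mathcal N_1}=S/\lambda_1$. They show that $\omega^{-1}\log L_{IV}$ on $\{W_{II}>0\}$ has the same limit law as $\omega^{-1}\log\Lambda_2$ on $\{N\ge1\}$. When $\omega\to\infty$, this law has no atom at zero.

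By Lemma 7.9, the mutant dies in this bottleneck with probability $\mathbf E[e^{-\Lambda_2};N\ge1]+o(1)$. On survival, $1/M^*(t_{IV}^+)=O_{\mathbf P}(1)$.

If the mutant dies, Lemma 7.5 gives $x=1-p+o_{\mathbf P}(1)$ up to time $T/\epsilon$, for every fixed $T$. By Gronwall's inequality, $p$ follows $\dot p=\epsilon F_1(p)$ to within $o_{\mathbf P}(1)$. Thus $u$ enters any given neighborhood of $u_W$, and Lemma 7.3 yields $u(t_f)\to u_W$.

*Later cycles.* Suppose both types survive their first bottlenecks. By Lemma 7.6(c), for each fixed $j\ge3$ both are present at time $\tau_j/\epsilon$, and $U=I_c(p_{j-1})+o_{\mathbf P}(1)$ at that time. Lemma 6.1 gives $p_j\to c$. For large $j$, Lemma 7.10 applies and finishes the proof. ∎

**Proof of Theorem 2.** Part (a) follows from Lemma 6.2.

For (b), first let $P/(\log V)^2\to\infty$. If $\beta=0$, then $\Lambda_1\to0$ with or without the normal variables. If $\beta>0$, then $\sigma_i\to0$. The limit law of $(\Lambda_1,\Lambda_2,\mathbf 1_{N=0})$ is then the same as for $\sigma_i=0$.

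Next let $P/(\log V)^2$ have a finite limit along a subsequence. Given $\lambda>0$, choose $\epsilon$ so that $\lambda_1=\lambda$. Then $\epsilon\log V\to\phi$, so $\sigma_1$ tends to some $\sigma\in(0,\infty]$ that does not depend on $\lambda$. The limit of $\mathbf Ee^{-\Lambda_1}$ is $1/2$ if $\sigma=\infty$. Otherwise it is the Laplace transform at $\lambda$ of a nondegenerate lognormal law. In either case it differs from $e^{-\lambda}$ for some $\lambda$.

For (c), note that $\sigma_1\to\infty$, so $|\log\Lambda_1|\to\infty$ in probability. Hence $\mathbf Ee^{-\Lambda_1}=\mathbf P(\Lambda_1<1)+o(1)$. ∎

**Proof of Theorem 3.** We may take $a=3/4$. Give each initial wild type cell one of $l$ colors, independently and uniformly, and let colors be inherited. Let $X_i$ count color $i$.

The frequency $X_i/X$, frozen at extinction, is a martingale. Its bracket rate is at most $C/X$ while $u$ is bounded. It therefore changes by $o_{\mathbf P}(1)$ on any interval where $\int dt/X\to0$. When the wild type survives, the bounds in Lemmas 7.3, 7.5, 7.6 and 7.10 give this outside the Stage II window. They give it on all of $[0,t_f]$ if $\beta=\infty$.

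If $L_{II}\to\infty$ on survival, the proof of Lemma 7.9 gives the same bound inside the window. In these cases the color frequencies remain $1/l+o_{\mathbf P}(1)$, and correspondingly $N\to\infty$ on $\{N\ge1\}$.

In the remaining case, $\omega$ is bounded and $L_{II}$ is tight in $(0,\infty)$. Different colors never jump together, so Lemma 7.2 also holds for $\prod_ie^{-\ell(w_i)X_i}$. Repeat the proof of Lemma 7.9(a) with this product. At the end of the window, the vector $(W_{II}X_i/X)_i$ has conditional Laplace transform
$$\prod_{i=1}^l\exp\Big[-\frac1l\,\frac{\vartheta_iL_{II}}{\vartheta_i+L_{II}}\Big]+o_{\mathbf P}(1).$$
This is the law obtained by coloring the summands of $S/\Lambda_1$ independently and uniformly. By the proof of Theorem 1, the conditional probability of the later outcome depends asymptotically only on $W_{II}e^{\Gamma_1}$.

In all cases, then, the joint law of the outcome and the sampled colors is asymptotically the one obtained by sampling from $N$ independently colored families with weights $E_i/S$. Both there and in the process, the color partition differs from the ancestral partition with probability at most $n^2/l$. Let $l\to\infty$.

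Given $N$, the weights $E_i/S$ are uniform on the simplex and independent of $(S,\Lambda_2)$. Their moments satisfy
$$\mathbf E\Big[\prod_{i\le j}(E_i/S)^{n_i}\,\Big|\,N\Big]=\frac{\prod_in_i!}{N(N+1)\cdots(N+n-1)}\qquad(j\le N).$$
Summing over assignments of distinct families to the blocks gives $q_N(\mathcal P)$. ∎

## 6. The Deterministic System

### 6.1 Stages I–IV

For $0<\beta<\infty$, consider Lipschitz solutions, in the slow time $\tau=\epsilon t$, of
$$\bar\zeta'=c-\bar p,\qquad \bar p'=\begin{cases}F_1(\bar p)&\text{if }\bar\zeta>0,\\ F_0(\bar p)&\text{if }\bar\zeta<0,\end{cases}\qquad (\bar\zeta,\bar p)(0)=(\beta,p_0). \tag{6.1}$$
The variable $\bar\zeta$ will approximate $\epsilon\log(x/y)$. We use below that
$$\rho(p):=\frac{\Psi'(p)}{\Phi'(p)}=\frac{\alpha p}{1-(1+\alpha)p}$$
increases strictly from $0$ to $\infty$ on $(0,p_0)$, and that $\rho(p_1)=\gamma$.

**Lemma 6.1.** *The function $\bar\zeta$ has successive zeros $\tau_1=\beta/g_0<\tau_2<\cdots$, and the solution is unique up to each of them. Write $\bar p(\tau_j)=p_{j-1}$.*

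*On $[\tau_1,\tau_2]$, $\bar\zeta$ has a nondegenerate minimum $-\phi$, at a time $\tau_{II}$. On $[\tau_2,\tau_3]$ it has a nondegenerate maximum $\psi$, at a time $\tau_{IV}$. All later extrema lie in $(-\phi,\psi)$. Finally, $\bar p\in[p_1,p_0]$ and $p_j\to c$.*

*Proof.* Up to $\tau_1$ we have $\bar p=p_0$. Afterwards, $\bar\zeta-\Phi(\bar p)$ is constant while $\bar\zeta<0$, and $\bar\zeta+\Psi(\bar p)$ is constant while $\bar\zeta>0$.

Both $\Phi$ and $\Psi$ decrease to zero at $c$, increase after $c$, and diverge at the ends of their domains. Hence $p_j$ is the point on the other side of $c$ from $p_{j-1}$ that satisfies
$$\Phi(p_j)=\Phi(p_{j-1})\quad(j\text{ odd}),\qquad \Psi(p_j)=\Psi(p_{j-1})\quad(j\text{ even}).$$
Each zero is crossed transversally, which gives uniqueness. Extrema occur at $\bar p=c$, where $\bar\zeta''=-F_\chi(c)\ne0$.

Since $p_2<p_0$, induction shows that the even terms strictly decrease and the odd terms strictly increase. This gives the bound on later extrema. The two limits $p^-\le c\le p^+$ have equal values of $\Phi$ and equal values of $\Psi$. If they were distinct, monotonicity of $\rho$ would give
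$$\Psi(p^+)>\rho(c)\Phi(p^+)=\rho(c)\Phi(p^-)>\Psi(p^-),$$
a contradiction. ∎

**Lemma 6.2.** *As $f$ increases from $x_0$ to $1$, the ratio $\psi/\phi$ decreases strictly and continuously from $\infty$ to $0$.*

*Proof.* For $t\in(0,1)$, let $v_t<c$ solve $\Phi(v_t)=t\phi$. A change of variables gives $\psi/\phi=\int_0^1\rho(v_t)\,dt$.

The function $\alpha\Phi(p)=\log(p/c)+c/p-1$ depends only on $p/c$. As $f$ increases, $c$ decreases and $\phi$ increases. Therefore $v_t/c$ decreases, and so does $v_t$. Finally, uniformly in $t$, we have $v_t\to p_0$ as $f\downarrow x_0$ and $v_t\to0$ as $f\uparrow1$. ∎

### 6.2 Later Cycles

Let $I_v(t)=t-v-v\log(t/v)$ and $z=\log\frac{x/x_c}{y/y_c}$. For $\mu>0$, define
$$U=\epsilon\big[I_{x_c}(x)+I_{y_c}(y)\big]+I_c(p),\qquad \tilde U=U-\mu\,\epsilon z\log(p/c). \tag{6.2}$$

**Lemma 6.3.** *We have $|z|\le C(1+U/\epsilon)$ everywhere. Fix $A>0$ and $0<s_-<s_+$, and let $\mathcal D=\{U\le A,\ s_-\le s\le s_+\}$. For all small $\mu$, uniformly on $\mathcal D$ and in $\epsilon\in(0,1]$,*
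$$|\tilde U-U|\le C\mu U,\qquad \frac{d\tilde U}{dt}\le-\frac{\mu\epsilon}{C}\,\tilde U .$$
*Here the derivative is taken along (2.1) with the martingales removed.*

*Proof.* Put $\theta=x/s$, $\theta_c=x_c/f$ and $Q=\epsilon z(\theta-\theta_c)$. We have
$$I_{x_c}(x)+I_{y_c}(y)=I_f(s)+x_c\log\frac{\theta_c}{\theta}+y_c\log\frac{1-\theta_c}{1-\theta}.$$
The sum of the last two terms is a function of $z$ that vanishes at $0$ and has derivative $f(\theta-\theta_c)$. Both this function and $Q/\epsilon$ are comparable to $\min(z^2,|z|)$. This proves the first claim. It also shows that, on $\mathcal D$,
$$U\asymp\epsilon(s-f)^2+Q+(p-c)^2,\qquad(\epsilon z)^2\le CQ .$$
The bound on $\tilde U-U$ follows. Using $\dot z=c-p$, direct differentiation gives
$$\frac1\epsilon\frac{d\tilde U}{dt}=-(s-f)^2-\alpha(p-c)^2+\mu(p-c)\log\frac pc-\mu fQ-\mu\epsilon z\big[\theta(s-f)-\alpha(p-c)\big].$$
The last term is at most $\mu fQ/2+C\mu[(s-f)^2+(p-c)^2]$. Take $\mu$ small. ∎

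## 7. The Stochastic System

We use three standard facts about local martingales.

- A nonnegative local martingale started at $1$ has supremum $O_{\mathbf P}(1)$.
- If a local martingale starts at $0$ and its predictable bracket at a stopping time is $O_{\mathbf P}(v^2)$, then its supremum up to that time is $O_{\mathbf P}(v)$. The same holds with $o_{\mathbf P}$. This is Lenglart's inequality.
- Suppose local martingales start at $0$, their jumps tend uniformly to zero, and their predictable brackets converge in probability to a continuous deterministic function. Then they converge in law to the Gaussian martingale with that bracket [4, Theorem 7.1.4].

### 7.1 Two Martingale Estimates

**Lemma 7.1.** *Let $\xi$ be a possibly stopped semimartingale with jumps at most $C/K$ in size and bracket rate at most $C\nu/K$. Suppose its drift is at most $C\nu$ always, and at most $-\nu/C$ when $\xi\ge A$. If $\xi(0)\le A$, then*
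$$\mathbf P\Big(\sup_{t\le t_f}\xi\ge A+\eta\Big)\le(1+C'K\nu t_f)\,e^{-\eta K/C'},$$
*where $C'$ depends only on $C$.*

*Proof.* Take $\vartheta=K/C'$ with $C'$ large. Since $e^v-1-v\le v^2$ for $|v|\le1$, the drift of $e^{\vartheta(\xi-A)}$ is nonpositive when $\xi\ge A$. Otherwise it is at most $C'K\nu$. Apply optional stopping. ∎

We apply this with $\nu=\epsilon$. For functions of $(x,y)$ alone, we apply it with $\nu=1$ and with $V$ in place of $K$. In both cases the bound tends to zero by (3.2).

For the birth-death process, let $\ell(w)=-\log(1-w)$ and $w_{\max}=1$. For the SDE, let $\ell(w)=2w/(2-w)$ and $w_{\max}=2$. In both cases $\ell(w)\sim w$ at zero, $\ell\to\infty$ at $w_{\max}$, and $p_{\rm failed}=e^{-\ell(g_0/b^*)}$.

**Lemma 7.2.** *Given a deterministic function $\bar g$ and a terminal value $w(T)$, define*
$$\frac1{w(t)}=\frac{e^{-\int_t^T\bar g}}{w(T)}+b\int_t^Te^{-\int_t^{t'}\bar g}\,dt', \tag{7.1}$$
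*and suppose $0<w<w_{\max}$. Then $e^{-\ell(w)X}$ is a submartingale as long as $g\le\bar g$, and a supermartingale as long as $g\ge\bar g$. The same holds for $Y$, with $b^*$ and $g^*$.*

*Proof.* We have $\dot w=bw^2-\bar gw$. In either model, the generator gives the drift
$$-X\ell'(w)e^{-\ell(w)X}\,(\dot w+gw-bw^2)=X\ell'(w)e^{-\ell(w)X}\,w\,(\bar g-g).\qquad∎$$

The differential equation shows that $w\le\max(w(T),\sup\bar g/b)$, which verifies the condition on $w$ in our applications.

*Remark.* If $X(t)\to0$ in probability, then $X(t+1)=0$ whp. This is trivial for integer counts. For the SDE, take $\bar g=1$, $T=t+1$ and $w(T)\uparrow2$. Then $\ell(w(t))$ stays bounded because $b\ge1$, and the submartingale inequality gives the claim.

### 7.2 Initial Stage

**Lemma 7.3.** *Fix a small $\eta>0$. If $(x,p)$ starts within $\eta$ of $(x_0,p_0)$, then whp it stays within $C\sqrt\eta$ of that point until $t_f$ or until $y$ reaches $\eta$.*

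*Proof.* Stop the process when $(x,p)$ leaves a fixed small neighborhood of $(x_0,p_0)$. The function $U_0=\epsilon I_{x_0}(x)+I_{p_0}(p)$ has drift
$$\epsilon\big[-(x-x_0)^2-\alpha(p-p_0)^2-(x-x_0)y+O(1/K)\big]\le\epsilon(C\eta-U_0/C).$$
By Lemma 7.1, whp $U_0\le C\eta$ throughout, so $|p-p_0|\le C\sqrt\eta$. The drift of $(x-x_0)^2$ is then at most $C\eta-(x-x_0)^2/C$. A second use of Lemma 7.1 gives $|x-x_0|\le C\sqrt\eta$. In particular the process whp does not leave the neighborhood. ∎

**Lemma 7.4.** *Let $n\to\infty$ with $n\le\eta V$, and put $T=4g_0^{-1}\log n$. The probabilities that $Y$ first leaves $(0,n)$ by time $T$, through $0$ and through $n$, are respectively $p_{\rm failed}$ and $1-p_{\rm failed}$, up to errors $O(\sqrt\eta)+o(1)$.*

*Proof.* Stop when $Y\ge n$. By Lemma 7.3, whp $g_-\le g^*\le g_+$ until then, where $g_\pm=g_0\pm C\sqrt\eta$.

Apply Lemma 7.2 with $\bar g=g_-$ and $w(T)=n^{-2}$. Since $g_-T\ge3\log n$, we have $w(0)=g_-/b^*+o(1)$. If $Y$ has not reached $n$, the terminal value of the supermartingale is $1-o(1)$. That event therefore has probability at most $e^{-\ell(g_-/b^*)}+o(1)$.

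Next take $\bar g=g_+$ and let $w(T)\uparrow w_{\max}$. Now $w\ge g_+/b^*$ throughout, and $w(0)=g_+/b^*+o(1)$. The submartingale is $o(1)$ when $Y$ reaches $n$. So extinction by time $T$ without reaching $n$ has probability at least $e^{-\ell(g_+/b^*)}-o(1)$. Together the two bounds prove the lemma. ∎

### 7.3 Comparison with the Deterministic System

In Sections 7.3–7.5 we assume $\beta<\infty$ and condition on invasion at time $t_0=O(\log\log V)$. Define
$$\hat x(t)=x(0)e^{\int_0^tg},\qquad \hat y(t)=y(t_0)e^{\int_{t_0}^tg^*},\qquad M=\frac x{\hat x},\qquad M^*=\frac y{\hat y},\qquad \hat z=\log\frac{\hat x}{\hat y}.$$
Then $d\hat z=(c-p)\,dt$ exactly. The processes $M,M^*$ are nonnegative local martingales started at $1$, so their suprema are $O_{\mathbf P}(1)$. Their bracket rates are
$$M(2b-g)/(V\hat x),\qquad M^*(2b^*-g^*)/(V\hat y). \tag{7.2}$$
By Lemma 7.3 and (7.2), $M\to1$ on $[0,t_0]$. Hence $e^{\hat z(t_0)}\sim x_0V/\log V$. Finally, put
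$$r=\frac x{1-p}+\frac yf-1 .$$

**Lemma 7.5.** *Fix $T$, and stop at time $T\log V$ or when $p$ leaves $[p_1/2,(1+p_0)/2]$. Then*
$$\sup|m|=O_{\mathbf P}(P^{-1/2}),\qquad\sup|r|=O_{\mathbf P}(\epsilon+P^{-1/2}+V^{-1/3}).$$
*Between two stopping times after $t_0$, the process $M$ varies by $o_{\mathbf P}(1)$ if $V^{-1}\int e^{-\hat z}dt\to0$ in probability. The same holds for $M^*$ if $V^{-1}\int e^{\hat z}dt\to0$ in probability.*

*Proof.* Stop also when $|r|>1/2$, so that $1/C\le s\le2$. The bound on $m$ follows from (2.2).

The identity $xg/(1-p)+yg^*/f=-sr$ and Itô's formula give
$$dr=-sr\,dt+O(\epsilon)\,dt+dm^r,\qquad\langle m^r\rangle\le C(\epsilon/P+1/V)\log V .$$
Applying variation of constants to $r-m^r$ yields $\sup|r|\le|r(0)|+C\epsilon+C\sup|m^r|$. This proves the bound on $r$ and removes the extra stopping.

Since $M\hat x+M^*\hat y=s\ge1/C$, we have
$$1/\hat x\le O_{\mathbf P}(1)(1+e^{-\hat z}),\qquad 1/\hat y\le O_{\mathbf P}(1)(1+e^{\hat z}).$$
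The remaining claims follow from (7.2) and Lenglart's inequality. ∎

Now let $0<\beta<\infty$ and fix $j\ge3$. Let $T_\dagger$ be the first time after $t_0$ at which either $M\le\epsilon$ and $\hat z\ge0$, or $M^*\le\epsilon$ and $\hat z\le0$. We claim that
$$\sup_{t_0\le t\le T_\dagger\wedge\tau_j/\epsilon}\big|(\epsilon\hat z,p)(t)-(\bar\zeta,\bar p)(\epsilon t)\big|\to0\quad\text{in probability.} \tag{7.3}$$

To see this, stop as in Lemma 7.5. Before $T_\dagger$, that lemma gives, uniformly,
$$x=1-p+o_{\mathbf P}(1)\ \text{ where }\hat z\ge\epsilon^{-1/2},\qquad x=o_{\mathbf P}(1)\ \text{ where }\hat z\le-\epsilon^{-1/2}.$$
In slow time, $(\epsilon\hat z,p-m)$ is uniformly Lipschitz, and $m\to0$. Every subsequential limit therefore solves (6.1) up to the limiting stopping time. Lemma 6.1 identifies the limit. Since $\bar p\in[p_1,p_0]$, the stopping on $p$ whp does not occur. This proves (7.3).

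Choose a deterministic $e_V\to0$ that whp bounds the supremum in (7.3) and satisfies
$$e_V\ge\sqrt\epsilon+\epsilon\omega+|\epsilon\log V-\beta|+|f-\lim f| .$$
Put $\delta=e_V^{1/3}$. The two bottleneck *windows* have endpoints
$$t_{II}^\pm=(\tau_{II}\pm\delta)/\epsilon,\qquad t_{IV}^\pm=(\tau_{IV}\pm\delta)/\epsilon .$$

**Lemma 7.6.** *There is $\eta_0>0$ such that the following hold whp for each fixed $\eta>0$. All convergence is uniform in time.*

*(a) $T_\dagger>t_{II}^+$, and $M^*\to1$ up to $t_{II}^+$. Also $M\to1$ up to $(\tau_1+\eta_0)/\epsilon$, and up to $t_{II}^-$ if $\beta\ge\phi$.*

*(b) Let $\beta\ge\phi$. On $\{M(t_{II}^+)\ge\eta\}$ we have $T_\dagger>t_{IV}^+$, and $M$ varies by $o(1)$ on $[t_{II}^+,t_{IV}^+]$. Also $M^*\to1$ up to $(\tau_2+\eta_0)/\epsilon$, and up to $t_{IV}^-$ if $\beta\ge\psi$.*

*(c) If moreover $\beta\ge\psi$ and $M^*(t_{IV}^+)\ge\eta$, then $T_\dagger>\tau_j/\epsilon$, and $M,M^*$ vary by $o(1)$ on $[t_{IV}^+,\tau_j/\epsilon]$.*

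*Proof.* Work up to $T_\dagger$. On an interval where $\bar\zeta\ge-\beta+\delta^2/C$, (7.3) gives
$$V^{-1}e^{-\hat z}\le\exp[-(\delta^2/C-2e_V)/\epsilon]\le\exp[-\epsilon^{-1/2}].$$
By Lemma 7.5, $M$ varies by $o_{\mathbf P}(1)$ there. The same holds for $M^*$ where $\bar\zeta\le\beta-\delta^2/C$. It also holds for $M^*$ on $[t_0,\tau_1/\epsilon]$, because there $d\hat z/dt\le-g_0/2$, so that $V^{-1}\int e^{\hat z}\le C/\log V$.

By Lemma 6.1, these intervals cover all those named in the statement. In each part, it follows that $M$ is bounded below wherever $\hat z\ge0$, and that $M^*$ is bounded below wherever $\hat z\le0$. Hence $T_\dagger$ does not occur in the stated range. ∎

Statements below about times after $t_{II}^+$ are made under the hypotheses of Lemma 7.6(b).

### 7.4 Stages I and III

Put $\xi=\log\frac{fx}{(1-p)y}=\hat z+\log\frac{fM}{(1-p)M^*}$. Then
$$x=\frac{(1+r)(1-p)}{1+e^{-\xi}},\qquad y=\frac{(1+r)f}{1+e^{\xi}} . \tag{7.4}$$
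Let $t_1$ be the first time after $t_0$ with $\xi\le0$, and let $t_2$ be the first time after $t_{II}^+$ with $\xi\ge0$. By (7.3) and Lemma 7.6, we have $\epsilon t_i\to\tau_i$ and $\xi(t_i)\to0$. Writing $W_{II}=M(t_{II}^+)/M(t_{II}^-)$, this gives
$$\hat z(t_1)=\log\frac{x_0}f+o_{\mathbf P}(1),\qquad \hat z(t_2)=\log\frac{1-p_1}{fW_{II}}+o_{\mathbf P}(1). \tag{7.5}$$

Let $\chi=0$ on $[t_1,t_2)$ and $\chi=1$ otherwise. The error made by replacing each transition with an instantaneous switch is
$$B(t)=\int_0^t\big(x-\chi(1-p)\big)\,dt' .$$

**Lemma 7.7.** *Up to $t_{IV}^+$ we have $\sup|B|=O_{\mathbf P}(1)$. Uniformly for $\tau$ bounded away from $\tau_1$ and $\tau_2$, and in probability,*
$$B(\tau/\epsilon)\to0\quad(\tau<\tau_2),\qquad B(\tau/\epsilon)\to\log\frac{1-p_1}{1-\bar p(\tau)}\quad(\tau>\tau_2).$$

*Proof.* Locally uniformly in $t$, we have $\xi(t_i+t)\to(c-p_{i-1})t$. On a fixed slow-time neighborhood of $\tau_i$, we have $|d\hat z/dt|\ge1/C$ and $\xi-\hat z=O_{\mathbf P}(1)$. The density of the rare type there is therefore $O_{\mathbf P}(1)e^{-|t-t_i|/C}$. Outside these neighborhoods it is $O_{\mathbf P}(e^{-1/(C\epsilon)})$.

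Apply dominated convergence in (7.4), using $\int_0^\infty(1+e^v)^{-1}dv=\log2$. The integrals of $x$ and $y$, each over the side of $t_i$ on which that type is rare, tend respectively to
$$\frac{(1-p_{i-1})\log2}{|c-p_{i-1}|},\qquad\frac{f\log2}{|c-p_{i-1}|}.$$

When $\chi=0$ we have $dB=x\,dt$. When $\chi=1$ we have $dB=-d\log\hat x-y\,dt$, and on each such interval $M$ is constant up to a factor $1+o_{\mathbf P}(1)$. Also $x(t_i)\to(1-p_{i-1})/2$. Hence the increments of $B$ across the two transitions tend to
$$\Big(1+\frac{1-p_0-f}{p_0-c}\Big)\log2=0,\qquad\Big(\frac{1-p_1-f}{c-p_1}-1\Big)\log2=0 .$$
Away from the transitions, the only contribution is $-d\log\hat x$ on $\{\chi=1\}$, where $x\to1-\bar p$. This gives the stated limits. ∎

Set $\tilde p=pe^{-\epsilon B}$. By (2.1),
$$d\tilde p=\epsilon F_\chi(\tilde p)\,dt-\epsilon(\chi+\alpha)\tilde p\,(p-\tilde p)\,dt+e^{-\epsilon B}dm,\qquad p-\tilde p=\epsilon B\tilde p+O_{\mathbf P}(\epsilon^2). \tag{7.6}$$

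### 7.5 Stages II and IV

Let $[t^-,t^+]$ be either window, and let $R$ count the rare type. We write $b,g$ for its birth and growth rates, omitting the stars in Stage IV. Let $p^0$ solve $\dot p^0=\epsilon F_\chi(p^0)$ with $p^0(t^-)=\tilde p(t^-)$. Put
$$g^0=c-p^0,\quad a_*=cx_c\quad\text{(Stage II)},\qquad g^0=p^0-c,\quad a_*=cy_c\quad\text{(Stage IV)}.$$
The following quantities are known at time $t^-$:
$$R^0(t)=R(t^-)e^{\int_{t^-}^tg^0},\qquad L=\frac1b\sqrt{\frac{\epsilon a_*}{2\pi}}\;\min_{[t^-,t^+]}R^0 .$$

On the window, $\dot g^0=\epsilon(a_*+o(1))$, and whp $g^0$ vanishes within $o(\delta/\epsilon)$ of the center. Since $\delta/\epsilon\gg\epsilon^{-1/2}$, Laplace's method gives, when $R(t^-)>0$,
$$b\int_{t^-}^{t^+}\frac{dt}{R^0}=\frac{1+o(1)}L . \tag{7.7}$$
Changing variables from $t$ to $p^0$ gives
$$\min R^0=X(t^-)e^{-\Phi(\tilde p(t^-))/\epsilon}\ \text{ in Stage II},\qquad \min R^0=Y(t^-)e^{-\Psi(\tilde p(t^-))/\epsilon}\ \text{ in Stage IV}. \tag{7.8}$$

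On the window, the rare density is $O_{\mathbf P}(e^{-1/(C\epsilon)})$, and $r,m=O_{\mathbf P}(\epsilon\omega)$ by Lemma 7.5. Gronwall's inequality gives $p-p^0=O_{\mathbf P}(\epsilon\omega)$. Expressing the abundant density through $r$, we obtain
$$\sup_{[t^-,t^+]}|g-g^0|=O_{\mathbf P}(\epsilon\omega). \tag{7.9}$$

With $\bar p=\bar p(\epsilon t)$, define
$$\Gamma_1=-\frac1\epsilon\bigg[\Phi'(p_0)\int_{t_0}^{\tau_1/\epsilon}e^{\epsilon t-\tau_1}dm+\int_{\tau_1/\epsilon}^{t_{II}^-}\Phi'(\bar p)\,dm\bigg],$$
$$\Gamma_2=-\frac1\epsilon\bigg[\gamma\int_{t_{II}^+}^{\tau_2/\epsilon}\Phi'(\bar p)\,dm+\int_{\tau_2/\epsilon}^{t_{IV}^-}\Psi'(\bar p)\,dm\bigg].$$

**Lemma 7.8.** *The values of $L$ in the two windows satisfy*
$$L_{II}=M(t_{II}^-)\,\lambda_1e^{\Gamma_1+o_{\mathbf P}(\omega)},\qquad L_{IV}=M^*(t_{IV}^-)\,\lambda_2\,(W_{II}e^{\Gamma_1})^\gamma e^{\Gamma_2+o_{\mathbf P}(\omega)} .$$
*For $i=1,2$, the variable $\Gamma_i/\omega$ has the same limit law as $\sigma_i\mathcal N_i/\omega$. For $i=2$ this holds conditionally on $\mathcal F_{t_{II}^+}$.*

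*Proof.* If $P=\infty$, then $\Gamma_i=0$. Otherwise $\sqrt P\,m$ has jumps at most $P^{-1/2}$. By (2.2) and (7.3), its bracket in slow time converges to $\int\bar p\,(h+\chi(1-\bar p)+\alpha\bar p)\,d\tau$. Apply the martingale central limit theorem from times $t_0$ and $t_{II}^+$. Substituting $d\tau=d\bar p/F_\chi(\bar p)$ after $\tau_1$ gives the variances of Section 3.

In the stochastic integrals below, we may replace integrands by their uniform limits and move endpoints by $o(1/\epsilon)$. By Lenglart's inequality, this changes an integral against $\epsilon^{-1}dm$ by $o_{\mathbf P}(\omega)$.

*Up to $t_1$.* We have $F_1(p_0)=0$ and $F_1'(p_0)=-1$. By Lemma 7.7, the second term of (7.6) has total size $o_{\mathbf P}(\epsilon)$. Gronwall's inequality gives $\tilde p-p_0=O_{\mathbf P}(\epsilon\omega)$, and linearizing gives
$$\tilde p(t_1)-p_0=e^{-\epsilon t_1}\int_0^{t_1}e^{\epsilon t}dm+o_{\mathbf P}(\epsilon\omega). \tag{7.10}$$

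*After $t_1$.* Let $G=\Phi$ on $[t_1,t_2)$ and $G=-\Psi$ after $t_2$, so that $G'F_\chi=c-p$. On each of these intervals, Itô's formula and (7.6) give
$$d\Big[\hat z-\frac{G(\tilde p)}\epsilon\Big]=\epsilon B\tilde p\,\big[(\chi+\alpha)\tilde p\,G'(\tilde p)-1\big]dt-\frac1\epsilon G'(\bar p)\,dm, \tag{7.11}$$
up to an integrated error $o_{\mathbf P}(\omega)$. In particular, the second-order Itô term totals $O_{\mathbf P}(1/(\epsilon P))=o_{\mathbf P}(\omega)$.

Before $t_2$, the drift in (7.11) integrates to $o_{\mathbf P}(1)$ by Lemma 7.7. Together with (7.5) and (7.10), this gives
$$\Big[\hat z-\frac{\Phi(\tilde p)}\epsilon\Big](t_{II}^-)=\log\frac{x_0}f-\frac\phi\epsilon+\Gamma_1+o_{\mathbf P}(\omega).$$
At that time $X=VMe^{\hat z}\hat y$ and $\hat y\to f$. So (7.8) proves the formula for $L_{II}$.

Continuing to $t_2$ and using (7.5), we find
$$\frac{\Phi(\tilde p(t_2))-\phi}\epsilon=\log\frac{1-p_1}{x_0W_{II}}-\Gamma_1+\frac1\epsilon\int_{t_{II}^+}^{\tau_2/\epsilon}\Phi'(\bar p)\,dm+o_{\mathbf P}(\omega).$$
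The right side is $O_{\mathbf P}(\omega)$. Since $\tilde p(t_2)-p_1\to0$ and $\Psi'(p_1)=\gamma\Phi'(p_1)\neq0$, the quantity $(\Psi(\tilde p(t_2))-\psi)/\epsilon$ equals $\gamma$ times this right side, up to $o_{\mathbf P}(\omega)$.

After $t_2$ we have $pG'(p)=(c-p)/(1-(1+\alpha)p)$, and therefore $p[(1+\alpha)pG'-1]/F_1=(pG')'$. By Lemma 7.7, the integral of the drift in (7.11) over $[t_2,t_{IV}^-]$ tends to
$$\int_{p_1}^c\log\frac{1-p_1}{1-p}\,(pG')'\,dp=-\int_{p_1}^c\frac{pG'}{1-p}\,dp=-J .$$
Collecting terms,
$$\Big[\hat z+\frac{\Psi(\tilde p)}\epsilon\Big](t_{IV}^-)=\log\frac{1-p_1}{fW_{II}}+\frac\psi\epsilon+\gamma\Big(\log\frac{1-p_1}{x_0W_{II}}-\Gamma_1\Big)-J-\Gamma_2+o_{\mathbf P}(\omega).$$
At that time $Y=VM^*e^{-\hat z}\hat x$ and $\hat x=(1+o_{\mathbf P}(1))f/W_{II}$. Now (7.8) proves the formula for $L_{IV}$. ∎

For either window, put
$$W=\frac{R(t^+)}{R(t^-)}\exp\Big[-\int_{t^-}^{t^+}g\,dt\Big],$$
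with $W=0$ if $R(t^+)=0$. In Stage II this is $W_{II}$.

**Lemma 7.9.** *(a) If $\omega$ is bounded, then for each $\vartheta>0$,*
$$\mathbf P(W=0\mid\mathcal F_{t^-})=e^{-L}+o_{\mathbf P}(1),\qquad\mathbf E[e^{-\vartheta W}\mid\mathcal F_{t^-}]=\exp\Big[-\frac{\vartheta L}{\vartheta+L}\Big]+o_{\mathbf P}(1).$$

*(b) If $\omega\to\infty$ and $\eta>0$ is fixed, then whp $W=0$ on $\{\log L<-\eta\omega\}$. On $\{\log L>\eta\omega\}$ we have $W=1+o_{\mathbf P}(1)$.*

*Proof.* Put $g^\pm=g^0\pm\epsilon\omega/\sqrt\delta$. These functions tend uniformly to zero. By (7.9), whp $g^-\le g\le g^+$ on the window. Over any subinterval, the integrals of $g^\pm$ and $g^0$ differ by at most $2\omega\sqrt\delta=o(\omega)$.

Condition on $\mathcal F_{t^-}$. It suffices to treat deterministic sequences of initial data for which the bounds on $g$ hold whp, $R(t^-)>0$, and $L$ has a limit in $[0,\infty]$. We stop when the bounds on $g$ fail. This changes the bounded expectations below by $o(1)$.

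Let $w^\pm$ be given by (7.1) with $\bar g=g^\pm$ and terminal value $w_1$ at $t^+$. By (7.7),
$$R(t^-)\,w^\pm(t^-)=e^{o(\omega)}\Big(\frac1{w_1R^0(t^+)}+\frac1L\Big)^{-1}. \tag{7.12}$$
Also $w^\pm(t^-)\to0$ uniformly in $w_1$, because $g^\pm\to0$ and the length of the window diverges. So we may replace $\ell(w^\pm(t^-))$ by $w^\pm(t^-)$.

*Small $L$.* Suppose $L\to0$ in (a), or $\log L<-\eta\omega$ in (b). Then (7.12) tends to zero. The submartingale inequality with $w_1\uparrow w_{\max}$ gives $R(t^+)=0$ whp.

*Large $L$.* Suppose $L\to\infty$ in (a), or $\log L>\eta\omega$ in (b). Consider the nonnegative local martingale $R(t)e^{-\int_{t^-}^tg}/R(t^-)$. As in (7.2), and by (7.7), its bracket over the window is $O_{\mathbf P}(e^{o(\omega)}/L)=o_{\mathbf P}(1)$. It therefore tends uniformly to $1$. Thus $W\to1$, and also $\int dt/R\to0$.

*Intermediate $L$.* Suppose $\omega$ is bounded and $L$ has a limit in $(0,\infty)$. Then $R^0(t^+)\ge1/(C\sqrt\epsilon)\to\infty$, and $W=(1+o_{\mathbf P}(1))R(t^+)/R^0(t^+)$. Take $w_1=\vartheta/R^0(t^+)$. Both versions of (7.12) equal $\vartheta L/(\vartheta+L)+o(1)$, so the two inequalities of Lemma 7.2 give the Laplace transform. Taking $w_1\uparrow w_{\max}$ instead gives the extinction probability. ∎

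### 7.6 Later Cycles

**Lemma 7.10.** *There is a constant $C_1$ with the following property. Let $0<\beta\le\infty$ and $0<A'<A<\beta/C_1$. Assume that $\lim\epsilon>0$ or that $A<\lim I_c(1)$. Suppose that $U\le A'$ and $1/C\le s\le2$ at a stopping time that is $O(\log V)$.*

*Then whp $X,Y\ge V^a$ from that time until $t_f$. Under (3.4), $u(t_f)-u_C\to0$ in probability.*

*Proof.* Stop the process on leaving the set $\mathcal D$ of Lemma 6.3. We first choose $s_\pm$ so that whp the exit is not through the constraint on $s$.

If $\lim\epsilon>0$, the bound $U\le A$ already confines $s$ to a compact subset of $(0,\infty)$. If $A<\lim I_c(1)$, then $1-p\ge1/C$ on $\mathcal D$. The drift of $s$ is
$$s\big(\theta(1-p)+(1-\theta)f-s\big),\qquad\theta=x/s .$$
This is bounded below by a positive constant on $[s_-,2s_-]$ for small $s_-$, and it is at most $-2$ on $[2,3]$. Take $s_+=3$ and apply Lemma 7.1 to $\pm s$.

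On $\mathcal D$, the bound on $|z|$ in Lemma 6.3 gives $X,Y\ge V^{1-CA/\beta-o(1)}$. This is at least $V^a$ if $C_1$ is large enough. The $i$th derivatives of $\tilde U$ in $x$ and $y$ are $O(\epsilon x^{-i})$ and $O(\epsilon y^{-i})$, and its derivatives in $p$ are bounded. Hence, for small fixed $\mu$, the process $\tilde U$ has jumps $O(1/K)$, bracket rate $O(\epsilon/K)$, and drift at most
$$-\epsilon\tilde U/C+C\epsilon/K .$$

Choose $\mu$ so that $(1+C\mu)A'<(1-C\mu)A$, with $C$ as in Lemma 6.3. An exit through $U=A$ then requires $\tilde U$ to exceed $(1+C\mu)A'$ by a fixed amount. By Lemma 7.1, whp there is no exit before $t_f$.

The drift bound and Gronwall's inequality also give
$$\mathbf E[\tilde U(t_f);\ \text{no exit}]\le Ce^{-\epsilon t_f/C}+C/K .$$
Under (3.4) this is $o(\epsilon)$, since $\beta>0$ implies $\epsilon V^a\to\infty$. Therefore $U(t_f)/\epsilon\to0$ in probability, which gives $u(t_f)-u_C\to0$. ∎

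## References

1. N. Champagnat. A microscopic interpretation for adaptive dynamics trait substitution sequence models. *Stochastic Process. Appl.* 116 (2006), 1127–1160.
2. N. Champagnat, S. Méléard and V. C. Tran. Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. arXiv:1901.02385.
3. L. Coquille, A. Kraut and C. Smadi. Stochastic individual-based models with power law mutation rate on a general finite trait space. arXiv:2003.03452.
4. S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
5. B. S. Goh. Global stability in many-species systems. *Amer. Nat.* 111 (1977), 135–143.
6. O. A. van Herwaarden. Stochastic epidemics: the probability of extinction of an infectious disease at the end of a major outbreak. *J. Math. Biol.* 35 (1997), 793–813.
7. D. G. Kendall. On the generalized "birth-and-death" process. *Ann. Math. Statist.* 19 (1948), 1–15.
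8. S. Leviyang. Analysis of a stochastic predator-prey model with applications to intrahost HIV genetic diversity. arXiv:0908.4569 (2009); *J. Math. Biol.*, doi:10.1007/s00285-011-0497-2. Theorem numbers and constants quoted here refer to the 2009 arXiv version.
9. S. Leviyang. The coalescence of intrahost HIV lineages under symmetric CTL attack. arXiv:1108.0686.
10. B. Meerson and P. V. Sasorov. WKB theory of epidemic fade-out in stochastic populations. arXiv:0906.5550.
11. T. L. Parsons, B. M. Bolker, J. Dushoff and D. J. D. Earn. The probability of epidemic burnout in the stochastic SIR model with vital dynamics. *Proc. Natl. Acad. Sci. USA* 121 (2024).
12. J. Pitman. *Combinatorial Stochastic Processes.* Lecture Notes in Math. 1875, Springer, 2006.
13. C. Villani. Hypocoercivity. *Mem. Amer. Math. Soc.* 202 (2009).
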